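\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{remark}[Theorem]{Remark}
\newtheorem*{TI}{Theorem I}
\newtheorem*{TIp}{Theorem I$'$}
\newtheorem*{TII}{Theorem II}
\newtheorem*{TIII}{Theorem III}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\dx}{\partial_x}
\newcommand{\ac}{\mathbf a}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Sharp unique continuation for equations of KdV type]{Sharp unique continuation principles for high order\\ equations of Korteweg--de Vries type}
\author{Claude}
\date{Autonomous unpublished manuscript}

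\begin{abstract}
Let $w$ be the difference of two solutions of an equation of Korteweg--de Vries type of odd order $n$. We prove that $w\equiv0$ if, for $x>0$, it decays like $\exp(-a_0x^{n/(n-1)})$ and $\exp(-a_1x^{n/(n-1)})$ at two times whose distance exceeds an explicit function of $a_0$ and $a_1$. The exponent $n/(n-1)$ is optimal and replaces the exponent $4/3+\epsilon$ of Dawson and Isaza. For every equation of the KdV hierarchy, including the KdV equation, we find the necessary and sufficient condition on $a_0$, $a_1$ and the elapsed time, with no weighted hypothesis on the two solutions.
\end{abstract}
\maketitle

\section{Introduction}

We study unique continuation from two times for the equations
\begin{equation}\label{ec}
Lu+P(u,\dx u,\dots,\dx^{n-1}u)=Vu,\qquad L:=\partial_t+(-1)^{k+1}\dx^n,\qquad (x,t)\in\R\times[0,T].
\end{equation}
Here $n=2k+1\ge3$, $u$ is real valued, $P$ is a real polynomial without constant or linear terms, and $V\in C_c^\infty(\R\times[0,T])$ is real. The main case is $V=0$; the potential plays a role only in one of the optimality statements. An important subclass is given by
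\begin{equation}\label{poli}
V=0,\qquad P=\sum_{d=2}^{k+1}\ \sum_{m_1+\dots+m_d=n-2(d-1)}a_{d,m}\,\dx^{m_1}u\cdots\dx^{m_d}u .
\end{equation}
It contains the KdV hierarchy (see \cite{Gr}), which we normalize as
\begin{equation}\label{kdvH}
\partial_tu=\tfrac12(-1)^{k+1}\dx G_{k+1},\qquad G_0=1,\qquad \dx G_{j+1}=\dx^3G_j-4u\,\dx G_j-2(\dx u)G_j,
\end{equation}
where $G_{j+1}$ is a polynomial in $u,\dots,\dx^{2j}u$ without constant term. For $k=1$ this is the KdV equation $\partial_tu+\dx^3u-6u\dx u=0$. With $V=0$, the initial value problem for \eqref{ec} was solved locally in weighted Sobolev spaces by Kenig, Ponce and Vega \cite{KPV}. Kenig and Pilod \cite{KP} treated the hierarchy, and equations with its structure, in unweighted Sobolev spaces of high order.

Let $u_1,u_2$ be two solutions and $w:=u_1-u_2$. We ask how fast $w(0)$ and $w(T)$ can decay as $x\to+\infty$ when $w\not\equiv0$. The fundamental solution of $L$ suggests the exponent
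\[
\gamma:=\frac n{n-1}.
\]

For the generalized KdV equations, Escauriaza, Kenig, Ponce and Vega \cite{EKPV1} proved that decay like $\exp(-ax_+^{3/2})$ at two times, with $a$ large, forces $w\equiv0$. Isaza, Linares and Ponce \cite{ILP1} showed that this fails for small $a$. For $n=5$, Dawson \cite{D} obtained uniqueness under the decay $\exp(-x_+^{4/3+\epsilon})$. Isaza \cite{I} proved the same for the class \eqref{poli} and all $n\ge5$, and reached the exponent $\gamma$, with an unspecified large constant, when $P$ has order at most $k$. All these uniqueness theorems assume polynomial decay of $u_1$ and $u_2$. Whether $4/3$ can be lowered to $5/4$ for $n=5$ is posed as an open problem in \cite[Section 1, Remark (iii)]{ILP2}. For integrable equations and $u_2=0$, scattering theory was applied to unique continuation by Zhang \cite{Z} and by Alvarez-Romero \cite{AR}, whose result for KdV requires an exponent larger than $3/2$.

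Our purpose is to reach the exponent $\gamma$ for nonlinearities of any order $\le n-1$, to remove the polynomial weights, and to find the best constants. For $c>0$ put
\begin{equation}\label{leg}
\ac(c):=\frac{n-1}{n}\,(nc)^{-1/(n-1)},\qquad\text{so that}\qquad \ac(c)\,x_+^\gamma=\sup_{\lambda>0}(\lambda x-c\lambda^n).
\end{equation}
The decay hypothesis will be
\begin{equation}\label{dec}
w(0)\in L^2(e^{2a_0x_+^\gamma}dx),\qquad w(T)\in L^2(e^{2a_1x_+^\gamma}dx),\qquad a_0,a_1>0.
\end{equation}
We always write $c_i:=(n-1)^{n-1}n^{-n}a_i^{1-n}$, that is, $a_i=\ac(c_i)$. For $\nu=0,\dots,k-1$ define
\begin{equation}\label{Tnu}
T_\nu:=\min_{2\nu\pi<n\theta<(2\nu+1)\pi}\frac{c_0\sin^n\theta+c_1\sin^n(\theta+\pi/n)}{\sin n\theta},\qquad T_*:=T_{\lfloor k/2\rfloor}.
\end{equation}
Clearly $T_\nu\le c_0+c_1$. We have $T_0=T_*$ for $n=3$, and $T_0<T_*$ for $n\ge5$ (Remark \ref{const}). Our results are the following.

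\begin{TI}
Let $u_1,u_2\in C([0,T];H^{3n}(\R))$ be solutions of \eqref{ec}. If $P$ contains a monomial $u\,\dx^ju$ with $j$ even and $j>k$, assume also that
\begin{equation}\label{extra}
\sum_{m\in\mathbb Z}\ \sup_{[m,m+1]\times[0,T]}|u_i|<\infty,\qquad i=1,2.
\end{equation}
If $w=u_1-u_2$ satisfies \eqref{dec} and $T>T_*$, then $w\equiv0$.
\end{TI}

Condition \eqref{extra} is not required for the class \eqref{poli}, for $P$ of order at most $k$, or for the fifth order equations of \cite{ILP2}. Thus Theorem I solves the problem of \cite{ILP2} for sufficiently smooth solutions. The next statement keeps the regularity used in \cite{I} and contains Theorem I of that paper, where $\alpha>(n+1)/3$ and the exponent is $4/3+\epsilon$.

\begin{TIp}
Let $n\ge5$, $\alpha>(n+1)/4$, and let $u_1,u_2\in C([0,1];H^{n+1}(\R)\cap L^2((1+x_+)^{2\alpha}dx))$ solve \eqref{ec}--\eqref{poli}. If $w(0),w(1)\in L^2(e^{2ax_+^\gamma}dx)$ for every $a>0$, then $w\equiv0$.
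\end{TIp}

For the hierarchy the critical time is $T_0$.

\begin{TII}
Let $u_1,u_2\in C([0,T];H^{3n}(\R))$ be solutions of \eqref{kdvH}. If $w=u_1-u_2$ satisfies \eqref{dec} and $T>T_0$, then $w\equiv0$.
\end{TII}

Theorems I and II are sharp, endpoints included.

\begin{TIII}
\textup{(a)} If $T\le T_0$, then \eqref{kdvH} has a solution $u\not\equiv0$, belonging to $C([0,T];H^s(\R))$ for all $s$, such that $w=u$ satisfies \eqref{dec}.

\textup{(b)} If $T\le T_*$, the same is true of \eqref{ec} with $P=0$ and a suitable $V$.

\textup{(c)} Let $P$ and $V$ be arbitrary and let $u_1,u_2$ be solutions in the class of Theorem I. If $w(0)$ has compact support, then \eqref{dec} holds for all $a_0$ and all $a_1<\ac(C_nT)$, where $C_n$ depends only on $n$.
\end{TIII}

For example, for the KdV equation and $a_0=a_1=a$, condition \eqref{dec} forces $u_1\equiv u_2$ if and only if
\begin{equation}\label{kdvconst}
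a\sqrt T>\tfrac13\,(2\sqrt3-3)^{-1/4}\approx0.404 .
\end{equation}
This is larger than the constant $2/(3\sqrt3)\approx0.385$ given by the Airy function.

Some questions remain open. For one fixed non-integrable $P$ with $V=0$, part (c) and the local existence theory show that the exponent $\gamma$ is optimal, but we do not determine the exact critical time. We do not know whether \eqref{extra} can be dropped in the cases where it is imposed, and we have not tried to minimize the index $3n$.

The proof of Theorem I combines upper and lower estimates, as in \cite{EKPV1,D,I}. The exponent $4/3$ arises in \cite{I} because the lower estimate uses only the boundedness of the coefficients of the equation for $w$. These coefficients have a square integrable majorant in $x$, and a small convex correction of the Carleman weight absorbs them. Corrections of this kind are familiar for elliptic operators; see \cite{KT}. The constant is obtained by deforming a time dependent decay rate, an idea that goes back to the sharp Hardy uncertainty principle of \cite{EKPV2}. Theorem II rests on a Phragm\'en--Lindel\"of argument like that of \cite{AR}, applied to a Wronskian of Weyl solutions.

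Section \ref{sexp} deals with the persistence of exponential decay, and Section \ref{scar} with the Carleman estimate and its weights. In Section \ref{slow} we derive a continuation principle for linear equations. Theorems I, I$'$ and II are proved in Section \ref{smain}, and Theorem III in Section \ref{sopt}.

The letter $C$ stands for positive constants whose value may vary. We write $x_+=\max(x,0)$ and $D=-i\dx$, so that $L=\partial_t-iD^n$. The norm and inner product of $L^2(\R\times[0,T])$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$; those of $L^2(\R)$ are $\|\cdot\|_2$ and $(\cdot,\cdot)$. Expressions such as $\im\xi^n$ mean $\im(\xi^n)$.

\section{Exponential decay}\label{sexp}

In this section we show that the decay of $w(0)$ persists in time. With $z_i=(u_i,\dots,\dx^{2k}u_i)$, and the variables of $P$ numbered from $0$ to $2k$, we have
\begin{equation}\label{lin}
L_Fw:=Lw-\sum_{j=0}^{2k}F_j\,\dx^jw=0,
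\end{equation}
where $F_j=\delta_{j0}V-\int_0^1(\partial_jP)(z_2+\tau(z_1-z_2))\,d\tau$. We shall often use the inequality
\begin{equation}\label{inter}
\|\dx^jf\|_{L^2(J)}\le C\|f\|_{L^2(J)}^{1-j/s}\|f\|_{H^s(J)}^{j/s},\qquad 0\le j\le s,
\end{equation}
on intervals $J$ of length one. It shows that if $f\in H^s(\R)$ and $e^{\lambda x}f\in L^2$ for all $\lambda>0$, then $e^{\lambda x}\dx^jf\in L^2$ for all $\lambda>0$ and $j<s$.

By a \emph{majorant} we mean a positive function $\mu\in C^\infty(\R)\cap L^1(\R)$ with $|\mu^{(l)}|\le C_l\,\mu$ for all $l$. Majorants tend to zero at infinity, and a sum of two majorants is a majorant. If the numbers $h_m=\sup_{[m,m+1]\times[0,T]}|h|$ are summable, then $|h|\le C\mu$ for the majorant $\mu(x)=\sum_m(h_m+2^{-|m|})\operatorname{sech}(x-m)$.

\begin{lemma}\label{major}
Let $s\ge n+1$ be an integer and let $u\in C([0,T];H^s(\R))$ solve \eqref{ec}. Then there is a majorant $\mu$ such that $|\dx^ju(x,t)|^2\le\mu(x)$ for $0\le j\le s-k-2$.
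\end{lemma}

\begin{proof}
By the equation, $\partial_tu\in C([0,T];H^{s-n})$. Let $\chi\in C_c^\infty(\R)$ equal $1$ on $[0,1]$, and put $v=\chi(x-m)u$ and $b=s-k-1$. Since $|\frac d{dt}\|v\|_{H^b}^2|\le 2\|\partial_tv\|_{H^{b-k}}\|v\|_{H^{b+k}}$,
\[
\sup_t\|v(t)\|_{H^b}^2\le C\int_0^T\bigl(\|\partial_tv\|_{H^{s-n}}^2+\|v\|_{H^s}^2\bigr)\,dt .
\]
The right side is summable in $m\in\mathbb Z$, and the Sobolev embedding gives the result.
\end{proof}

The next theorem replaces the polynomial weights of \cite{I} by a modified energy, in the spirit of \cite{Kw,KP}.

\begin{Theorem}\label{persist}
Let $u_1,u_2$ be solutions in the class of Theorem I.

\textup{(i)} If $w(t_0)=0$ for some $t_0\in[0,T]$, then $w\equiv0$.

\textup{(ii)} If $e^{\lambda x}w(0)\in L^2(\R)$ for all $\lambda>0$, then $\sup_t\|e^{\lambda x}w(t)\|_2<\infty$ for all $\lambda>0$.
\end{Theorem}

\begin{proof}
Let $\cP_r$ be the set of polynomials without constant term in the $x$-derivatives of $u_1,u_2$ of order at most $r$. The elements of $\cP_{6k}$ are bounded. By Lemma \ref{major} we can fix a majorant $\mu$ such that the elements of $\cP_{4k}$ are $O(\mu^{1/2})$, and such that $u_1,u_2=O(\mu)$ if \eqref{extra} is assumed. Then
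\begin{equation}\label{div}
\dx^\beta F_j\in\dx\cP_{2k+\beta-1}+O(\mu)\qquad\text{if $j>k$ and $\beta+j$ is even.}
\end{equation}
This is clear for $\beta\ge1$. For $\beta=0$, the terms of $F_j$ of degree at least two are $O(\mu)$, and its linear terms are derivatives, except for a multiple of $u_1+u_2$. That multiple is present only if $P$ contains $u\dx^ju$, and in this case it is $O(\mu)$.

For $K\ge1$, $\lambda\ge0$ and $M\ge1$ consider the bounded weight
\[
\vp(x)=\frac{1}{e^{-2\lambda x}+M^{-1}}\exp\Bigl(K\int_{-\infty}^x\mu\Bigr),\qquad \frac{\vp'}{\vp}=K\mu+\frac{2\lambda}{1+M^{-1}e^{2\lambda x}} .
\]
With constants independent of $M$ it satisfies
\begin{equation}\label{phi}
K\mu\vp\le\vp'\le C\vp,\qquad |\vp^{(l)}|\le C_l\,\vp'\quad(l\ge1).
\end{equation}
Let $g_0=0$, and let $g_l\in\cP_{4k-2l-1}$, $1\le l\le k$, be chosen below. Put
\[
h_l=\vp\,(1+g_l),\qquad E(t)=\sum_{l=0}^k\int h_l\,(\dx^lw)^2\,dx.
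\]
Writing $*$ for numerical coefficients, we obtain from \eqref{lin} and integration by parts
\begin{align*}
\frac d{dt}\int h_l(\dx^lw)^2={}&\int\partial_th_l\,(\dx^lw)^2-n\int\dx h_l\,(\dx^{l+k}w)^2+\sum_{i=1}^k*\int\dx^{2i+1}h_l\,(\dx^{l+k-i}w)^2\\
&+\sum_{j>k}\ \sum_{\alpha+\beta+2p=2l+j}*\int\dx^\alpha h_l\,\dx^\beta F_j\,(\dx^pw)^2+2\sum_{j\le k}\int h_l\,\dx^l(F_j\dx^jw)\,\dx^lw .
\end{align*}
We add these identities and write the result as
\[
E'=\sum_{p=0}^{2k}\int(\vp\,U_p+W_p)(\dx^pw)^2+\mathcal E .
\]
Here $\mathcal E$ collects the sums over $j\le k$, and $W_p$ collects the terms in which $\vp$ is differentiated. The coefficients contain at most $6k$ derivatives of $u_1,u_2$. Hence $U_p$ is bounded and independent of $\vp$, $|W_p|\le C\vp'$, and $W_{2k}=-n(1+g_k)\vp'$.

If $p>k$, the products $\dx^\alpha g_l\,\dx^\beta F_j$ in $U_p$ have $\alpha+\beta\le2l-2$. Both factors then lie in $\cP_{4k}$, so these products are $O(\mu)$. Therefore, for $1\le l\le k$,
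\[
U_{k+l}=-n\,\dx g_l+\sum_{l'>l}*\,\dx^{2(l'-l)+1}g_{l'}+\sum_{j>k}\ \sum_{\substack{\beta\le2(k-l)\\ \beta+j\text{ even}}}*\,\dx^\beta F_j+O(\mu).
\]
By \eqref{div} we can choose $g_k,g_{k-1},\dots,g_1$ successively, in the stated classes, so that $U_p=O(\mu)$ for all $p>k$. Each $g_l$ tends to zero as $|x|\to\infty$, uniformly in $t$. Multiplying the $g_l$ by a smooth function of $x$ which vanishes on a large interval and equals $1$ near infinity, we arrange that $|g_l|\le1/2$. This changes $U_p$ by a bounded function with compact support, so the bounds on $U_p$ and $W_p$ remain valid.

For $j,l\le k$ we have $|\dx^l(F_j\dx^jw)|\le C\mu^{1/2}\sum_{p\le2k}|\dx^pw|$. Applying the Cauchy--Schwarz inequality to $\mathcal E$ and using \eqref{phi}, we find
\[
E'\le\int\Bigl(-\frac n2\vp'+C_1\mu\vp\Bigr)(\dx^{2k}w)^2+C\sum_{p<2k}\int\vp'(\dx^pw)^2+CE,
\]
where $C_1$ does not depend on $\vp$. Fix $K\ge C_1$. The first integral is then at most $-\frac12\int\vp'(\dx^{2k}w)^2$. By \eqref{phi}, $\vp'$ is comparable to a constant on each unit interval, so \eqref{inter} gives
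\[
\int\vp'(\dx^pw)^2\le\e\int\vp'(\dx^{2k}w)^2+C_\e\int\vp\,w^2,\qquad p<2k .
\]
Thus $E'\le CE$ with $C$ independent of $M$.

Under the hypothesis of (ii), $E(0)$ is bounded uniformly in $M$ by \eqref{inter}, and (ii) follows on letting $M\to\infty$. Taking $\lambda=0$ we get (i) for $t\ge t_0$. The change $(x,t)\mapsto(-x,T-t)$ preserves the form of \eqref{ec} and the hypotheses, and gives (i) for $t\le t_0$.
\end{proof}

From here to the end of Section \ref{slow} the argument is linear. We assume only that $w\in C([0,T];H^{n+1})\cap C^1([0,T];L^2)$ solves an equation of the form \eqref{lin} and that:
\begin{itemize}
\item[(H1)] $\dx^lF_j$ is bounded for $0\le l\le(j-k)_+$, and $|F_j|^2\le\mu$ for $j>k$, where $\mu$ is a majorant;
\item[(H2)] $\sup_t\|e^{\lambda x}w(t)\|_2<\infty$ for all $\lambda>0$.
\end{itemize}
The following lemma uses Kato's observation \cite{Ka} that the equation is parabolic in exponentially weighted spaces.

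\begin{lemma}\label{kato}
There is $C_n>0$, depending only on $n$, with the following property. If \textup{(H1)}, \textup{(H2)} hold and $w(0)\in L^2(e^{2a_0x_+^\gamma}dx)$, then
\[
\sup_{0\le t\le\delta}\|e^{ax_+^\gamma}w(t)\|_2<\infty\qquad\text{for }0<\delta\le T\text{ and }a<\ac(c_0+C_n\delta).
\]
Moreover, there is $b>0$ such that $\sup_t\|e^{bx_+^\gamma}\dx^jw(t)\|_2<\infty$ for $0\le j\le n-1$.
\end{lemma}

\begin{proof}
The function $f=e^{\lambda x}w$ is bounded in $H^n$, by (H2) and \eqref{inter}, and
\[
\partial_tf=i(D+i\lambda)^nf+\sum_jF_j(\dx-\lambda)^jf .
\]
Choose $C_n$ such that $\im(\xi+i\lambda)^n\ge\lambda(\xi^{2k}+\lambda^{2k})-C_n\lambda^n$ for $\xi\in\R$ and $\lambda>0$. Integrating by parts $(j-k)_+$ times in the $j$th term, we get for $\lambda\ge1$
\[
\tfrac12\tfrac d{dt}\|f\|_2^2\le(C-\lambda)\bigl(\|\dx^kf\|_2^2+\lambda^{2k}\|f\|_2^2\bigr)+C_n\lambda^n\|f\|_2^2 .
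\]
By \eqref{leg}, $\|f(0)\|_2\le Ce^{c_0\lambda^n}$. Hence, for large $\lambda$ and $t\le\delta$,
\[
\|w(t)\|_{L^2(R,R+1)}\le Ce^{-\lambda R+(c_0+C_n\delta)\lambda^n}.
\]
For large $R$ we optimize in $\lambda$, and then we sum over integers $R$. This gives the first assertion. The second follows from the case $\delta=T$ and \eqref{inter}.
\end{proof}

\section{Estimates of Carleman type}\label{scar}

Let $\Psi(y,t)$ be smooth and real on $\mathcal R=[y_0,y_1]\times[0,T]$. For $z\in\mathbb C$ put
\[
H_\Psi(z)=\Psi_{tt}-2n\Psi_{yt}\re z^{n-1}+n^2\Psi_{yy}|z|^{2n-2}.
\]
We call $\Psi$ \emph{pseudoconvex} if, at every point of $\mathcal R$, $\Psi_y>0$ and
\[
H_\Psi(z)>0\qquad\text{whenever}\quad\im z=\Psi_y\quad\text{and}\quad\im z^n=\Psi_t .
\]
This is an anisotropic version of H\"ormander's condition; compare \cite{Ik}. It is equivalent to requiring that $\Psi_y>0$ and that, for some $K,\e>0$,
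\begin{equation}\label{pc}
K(\im z^n-\Psi_t)^2+H_\Psi(z)\ge\e(1+\eta^2)^{n-1},\qquad z=\eta+i\Psi_y,\quad\eta\in\R .
\end{equation}
Indeed, $(\im z^n-\Psi_t)^2/(1+\eta^2)^{n-1}\to n^2\Psi_y^2>0$ as $|\eta|\to\infty$, so we can use the compactness of $\mathcal R\times[-\infty,\infty]$. By \eqref{pc}, pseudoconvexity is stable under perturbations which are small in $C^2(\mathcal R)$.

Let $\mu$ be as in (H1), and define $\Theta$ by $\Theta''=\mu$, $\Theta(0)=\Theta'(0)=0$. Then $\Theta'$ is bounded and $|\Theta(x)|\le C|x|$.

\begin{Theorem}\label{car}
Assume \textup{(H1)}, let $\Psi$ be pseudoconvex, and put
\begin{equation}\label{psi}
\psi(x,t)=\lambda^n\Psi(x/R,t)+\lambda^{1/2}\Theta(x),\qquad R=\lambda^{n-1}.
\end{equation}
There are $C$ and $\lambda_0$ such that
\begin{equation}\label{carl}
\sum_{j=0}^{n-1}\|e^\psi\dx^jv\|\le C\lambda^n\bigl(\|e^\psi L_Fv\|+\|e^{\psi(T)}v(T)\|_2\bigr)
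\end{equation}
for all $\lambda\ge\lambda_0$ and all $v\in C([0,T];H^n)\cap C^1([0,T];L^2)$ with $v(0)=0$ and support in $\{Ry_0<x<Ry_1\}$.
\end{Theorem}

\begin{proof}
Mollifying in $x$, we may assume that $v$ is smooth in $x$. Put $f=e^\psi v$, $Z=D+i\psi_x$ and $Z^*=D-i\psi_x$. Then $e^\psi Lv=Sf+(\partial_t+A)f$, where
\[
S=\tfrac1{2i}(Z^n-Z^{*n})-\psi_t=\sum_{a+b=n-1}Z^a\psi_xZ^{*b}-\psi_t,\qquad A=\tfrac1{2i}(Z^n+Z^{*n})
\]
are symmetric and antisymmetric in $L^2(\R)$, respectively. Hence
\begin{equation}\label{iden}
\|e^\psi Lv\|^2\ge\|Sf\|^2+\langle\mathcal Cf,f\rangle+(Sf(T),f(T)),\qquad\mathcal C:=[S,A]-S_t .
\end{equation}
The relations $[Z^*,Z]=2\psi_{xx}$, $[Z,\psi_t]=[Z^*,\psi_t]=-i\psi_{xt}$ and $Z_t=-Z^*_t=i\psi_{xt}$ give
\begin{equation}\label{comm}
\mathcal C=\psi_{tt}-\sum_{a+b=n-1}\bigl(Z^a\psi_{xt}Z^b+Z^{*a}\psi_{xt}Z^{*b}\bigr)+\sum_{\substack{a+b=n-1\\a'+b'=n-1}}Z^{*a}Z^{a'}\psi_{xx}Z^{b'}Z^{*b}.
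\end{equation}

Let $\omega=\lambda^{2-n}+\lambda^{1/2}\mu$. For a positive function $\rho(x)$, possibly depending on $\lambda$, let $\cO(\rho,r)$ be the class of operators $Q=\sum_{j\le r}q_j(x,t)D^j$ such that $|\dx^lq_j|\le C_l\,\rho\,\lambda^{r-j}$ for $Ry_0\le x\le Ry_1$, uniformly in $t$ and $\lambda\ge1$. The symbol of $Q$ is $\sum q_j\xi^j$. By Leibniz' rule, the product of elements of $\cO(\rho,r)$ and $\cO(\rho',r')$ lies in $\cO(\rho\rho',r+r')$, and its symbol is the product of the symbols modulo $\cO(\rho\rho',r+r'-1)$. Also $\cO(\lambda\rho,r)\subset\cO(\rho,r+1)$.

We use G{\aa}rding's inequality in the following elementary form. Suppose that $|\dx\rho|\le C\rho$ and that $Q\in\cO(\rho,2r)$ has, modulo $\cO(\rho,2r-1)$, a real symbol which is at least $\e\rho(\xi^2+\lambda^2)^r$. Then, for large $\lambda$,
\begin{equation}\label{gar}
\sum_{j=0}^r\lambda^{2(r-j)}\int\rho\,|\dx^jf|^2dx\le C\re(Qf,f).
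\end{equation}
To see this, integrate by parts until at most $r$ derivatives fall on each factor, insert a partition of unity $\sum\chi_m^2=1$ at scale $\lambda^{-1/2}$, freeze the coefficients on each piece, and apply Plancherel's identity. All errors are $O(\lambda^{-1/2})$ times the left side of \eqref{gar}.

From \eqref{psi} and the properties of $\mu$,
\[
Z,Z^*\in\cO(1,1),\qquad\psi_x,\psi_{xt}\in\cO(\lambda,0),\qquad\psi_t,\psi_{tt}\in\cO(\lambda^n,0),\qquad\psi_{xx}\in\cO(\omega,0).
\]
Write $\xi+i\psi_x=\lambda z$, so that $\im z=\Psi_y+O(\lambda^{-1/2})$. Then $S\in\cO(\lambda,n-1)$, and its symbol is $\lambda^n(\im z^n-\Psi_t)$ modulo $\cO(\lambda,n-2)$. Since $\Psi_y>0$, \eqref{gar} applies to $S+C\lambda^n$ for some $C$, with $\rho=\lambda$ and $r=k$. Thus
\begin{equation}\label{bdry}
(Sf(T),f(T))\ge-C\lambda^n\|f(T)\|_2^2 .
\end{equation}
Let $K$ be as in \eqref{pc}. By \eqref{comm}, $K\lambda^{-n}S^2+\mathcal C\in\cO(\omega,2n-2)$, and modulo $\cO(\omega,2n-3)$ its symbol is
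\[
\lambda^n\bigl[K(\im z^n-\Psi_t)^2+H_\Psi(z)\bigr]+n^2\lambda^{1/2}\mu\,|\lambda z|^{2n-2}.
\]
By \eqref{pc} this is at least $\e'\omega(\xi^2+\lambda^2)^{n-1}$ for some $\e'>0$ and all large $\lambda$. We combine \eqref{iden}, \eqref{gar} and \eqref{bdry}, and use $K\lambda^{-n}\le1$ and $e^\psi D^jv=Z^jf$, to obtain
\[
\sum_{j=0}^{n-1}\lambda^{2(n-1-j)}\|\omega^{1/2}e^\psi\dx^jv\|^2\le C\|e^\psi Lv\|^2+C\lambda^n\|e^{\psi(T)}v(T)\|_2^2 .
\]
For $j>k$ we have $|F_j|^2\le\lambda^{-1/2}\omega$. For $j\le k$, $F_j$ is bounded and $\lambda^{2(n-1-j)}\omega\ge\lambda$. So for large $\lambda$ the terms $F_j\dx^jv$ are absorbed by the left side, and $L$ may be replaced by $L_F$. As $\omega\ge\lambda^{2-n}$, \eqref{carl} follows.
\end{proof}

We now construct the weights. For $\zeta=\rho e^{-i\beta}$ with $\rho>0$ and $0<\beta<\pi$, and for $\nu=0,\dots,k-1$, define
\begin{equation}\label{N}
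N_\nu(\zeta)=\frac{\rho}{\sin^{n-1}\vartheta_\nu},\qquad\vartheta_\nu=\frac{\beta+2\nu\pi}{n-1}.
\end{equation}

\begin{lemma}\label{lemN}
We have $|\zeta|\le N_\nu(\zeta)$ for all $\nu$, and $N_\nu(\zeta)<N_0(\zeta)$ for $\nu\ge1$. Moreover,
\begin{equation}\label{window}
\im(\zeta\xi^n)\le N_\nu(\zeta)(\im\xi)^n\qquad\text{if}\quad2\nu\pi\le n\arg\xi\le2(\nu+1)\pi .
\end{equation}
\end{lemma}

\begin{proof}
The first inequality is obvious. The second holds because $\vartheta_0<\vartheta_\nu<\pi-\vartheta_0$. In the range of \eqref{window}, the function $p(\theta)=\sin(n\theta-\beta)/\sin^n\theta$ is positive only on the interval $2\nu\pi<n\theta-\beta<(2\nu+1)\pi$, at whose ends it vanishes. Since $p'(\theta)=-n\sin((n-1)\theta-\beta)/\sin^{n+1}\theta$, its only critical point there is $\vartheta_\nu$, and $p(\vartheta_\nu)=\sin^{1-n}\vartheta_\nu$.
\end{proof}

\begin{lemma}\label{weights}
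Let $\nu=\lfloor k/2\rfloor$, $\im\zeta<0$, $0<\e<1$, and $c(t)=N_\nu(\zeta-t)-\e|\im\zeta|$. Then $c>0$, and $\Psi(y,t)=\ac(c(t))\,y^\gamma$ is pseudoconvex on $[\frac12,\frac32]\times[0,T]$.
\end{lemma}

\begin{proof}
Positivity follows from Lemma \ref{lemN}. Let $\ell=\Psi_y=(y/(nc))^{1/(n-1)}$. Then
\[
\Psi_t=-c'\ell^n,\quad\Psi_{yy}=\frac{\ell^{2-n}}{n(n-1)c},\quad\Psi_{yt}=-\frac{c'\ell}{(n-1)c},\quad\Psi_{tt}=\Bigl(\frac{n\,c'^2}{(n-1)c}-c''\Bigr)\ell^n .
\]
For real $s$ put
\[
q(s)=\im(s+i)^n,\qquad \Lambda(s)=\frac{(1+s^2)\,q'(s)^2}{n(n-1)} .
\]
If $z=\ell(s+i)$, the condition $\im z^n=\Psi_t$ reads $q(s)=-c'$. It implies $c'+(s+i)^{n-1}=(i-s)q'(s)/n$, and so
\begin{equation}\label{Hc}
\ell^{-n}H_\Psi(z)=\frac{n\,|c'+(s+i)^{n-1}|^2}{(n-1)c}-c''=\frac{\Lambda(s)}c-c'' .
\end{equation}

Let $N(t)=N_\nu(\zeta-t)$, and let $s_0(t)=\cot\vartheta_\nu$, with $\vartheta_\nu$ the angle associated with $\zeta-t$ in \eqref{N}. Then $N=(\zeta-t)(s_0+i)^{n-1}$. Differentiation gives
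\[
N'=-(s_0+i)^{n-1}+\frac{(n-1)Ns_0'}{s_0+i}.
\]
Multiplying by $s_0+i$ and taking imaginary parts, we get $N'=-q(s_0)$. Taking imaginary parts directly, we get $s_0'=-(1+s_0^2)q'(s_0)/(n(n-1)N)$. Therefore $c'=-q(s_0)$ and $c''=\Lambda(s_0)/N$.

The zeros of $q'$ are the points $\cot(j\pi/(n-1))$, $1\le j\le n-2$. The point $s_0$ lies strictly inside the interval of monotonicity of $q$ determined by $j=2\nu$ and $j=2\nu+1$, so $\Lambda(s_0)>0$. One of these two indices equals $k$, so one end of the interval is $0$. As $q$ is even, every solution of $q(s)=q(s_0)$ satisfies $|s|\ge|s_0|$.

We finish with Sonin's classical device. From $(1+s^2)q''-2(n-1)sq'+n(n-1)q=0$ we get
\[
(\Lambda+q^2)'=\frac{2(2n-1)}{n(n-1)}\,s\,q'(s)^2 .
\]
Thus the even function $\Lambda+q^2$ increases with $|s|$, and $q(s)=q(s_0)$ implies $\Lambda(s)\ge\Lambda(s_0)$. Since $c<N$, the right side of \eqref{Hc} is at least $\Lambda(s_0)(1/c-1/N)>0$.
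\end{proof}

\section{Upper and lower estimates}\label{slow}

The goal of this section is the following continuation principle for \eqref{lin}.

\begin{Theorem}\label{linear}
Assume \textup{(H1)}, \textup{(H2)} and \eqref{dec}. Let $\nu=\lfloor k/2\rfloor$ and $2\nu\pi<n\theta<(2\nu+1)\pi$, and put
\[
\tau_0=\frac{c_0\sin^n\theta}{\sin n\theta},\qquad\tau_1=\frac{c_1\sin^n(\theta+\pi/n)}{\sin n\theta}.
\]
Then $w(t)=0$ for $\tau_0<t<T-\tau_1$.
\end{Theorem}

For a continuous function $b$ on $[0,T]$ we write $v\in\cD(b)$ if $\|e^{b(t)x_+^\gamma}\dx^jv\|<\infty$ for $0\le j\le n-1$. Our first lemma says that a pseudoconvex rate of decay can always be improved.

\begin{lemma}\label{improve}
Assume \textup{(H1)}, and let $b(t)y^\gamma$ be pseudoconvex on $[\frac12,\frac32]\times[0,T]$. Let $v\in C([0,T];H^n)\cap C^1([0,T];L^2)$ satisfy $v(0)=0$ and
\[
\|e^{(b(t)+\e_0)x_+^\gamma}L_Fv\|+\|e^{(b(T)+\e_0)x_+^\gamma}v(T)\|_2<\infty
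\]
for some $\e_0>0$. If $v\in\cD(b-\e)$ for every $\e>0$, then $v\in\cD(b+\e_1)$ for some $\e_1>0$.
\end{lemma}

\begin{proof}
Fix $h>0$ so small that $\Psi=b(t)y^\gamma-h(y-1)^2$ is pseudoconvex. Since $R^\gamma=\lambda^n$, the weight \eqref{psi} satisfies
\[
\psi=b(t)x^\gamma-hR^\gamma(x/R-1)^2+o(R^\gamma)\qquad\text{for }R/2\le x\le3R/2 .
\]
Take $\chi\in C_c^\infty((\frac12,\frac32))$ equal to $1$ on $[\frac34,\frac54]$, and apply \eqref{carl} to $\chi(x/R)v$. The commutator $[L_F,\chi(x/R)]v$ is bounded by $C\sum_{j<n}|\dx^jv|$ and is supported where $|x/R-1|\ge\frac14$. Hence, for every $\e>0$, the right side of \eqref{carl} is at most
\[
e^{o(R^\gamma)}\bigl(C_\e\,e^{\e(3R/2)^\gamma-hR^\gamma/16}+Ce^{-\e_0(R/2)^\gamma}\bigr).
\]
We take $\e$ small and restrict the left side to $R\le x\le R+1$. For some $\e_2>0$ and all large $R$ this gives
\[
\sum_{j<n}\|e^{b(t)x^\gamma}\dx^jv\|_{L^2([R,R+1]\times[0,T])}\le e^{-\e_2R^\gamma}.
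\]
Summing over integers $R$, we obtain the conclusion with $\e_1=\e_2/2$.
\end{proof}

The second lemma is the lower estimate, in qualitative form.

\begin{lemma}\label{lower}
Assume \textup{(H1)}, and let $J=[t_0-\delta,t_0+\delta]\subset(0,T)$. If $e^{ax_+^\gamma}\dx^jw\in L^2(\R\times J)$ for all $a>0$ and $0\le j\le n-1$, then $w(t_0)=0$.
\end{lemma}

\begin{proof}
Let $\Psi=y+y^2-4^{1-n}(t-t_0)^2$ for $|y|\le\frac14$. Then $\Psi_y\ge\frac12$, and $H_\Psi(z)\ge2(n^2-1)4^{1-n}$ when $\im z=\Psi_y$. So $\Psi$ is pseudoconvex. Fix $0<r\le\frac1{10}$ so small that $\Psi\le-r$ for $|y|\le2r$ and $|t-t_0|\ge\delta/2$.

Let $x_0<x_1$ be arbitrary. We apply \eqref{carl} to $v=\eta(t)\chi_R(x)w$. Here $\eta\in C_c^\infty(J)$ equals $1$ for $|t-t_0|\le\delta/2$. The function $\chi_R$ is supported in $[x_0-1,2rR]$, equals $1$ on $[x_0,rR]$, and has derivatives bounded independently of $R$. Then $|L_Fv|\le C\sum_{j<n}|\dx^jw|$, and for large $\lambda$ the support of $L_Fv$ is covered by three sets.
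\begin{itemize}
\item Where $|t-t_0|\ge\delta/2$, we have $\psi\le-r\lambda^n/2$.
\item Where $rR\le x\le2rR$, we have $\psi\le\lambda^n$. By the hypothesis with $a=2r^{-\gamma}$, this set contributes $O(e^{-\lambda^n})$ to $\|e^\psi L_Fv\|$.
\item Where $x_0-1\le x\le x_0$, we have $\psi\le\lambda x_0+C\lambda^{1/2}$.
\end{itemize}
On the rectangle $x_1\le x\le x_1+1$, $|t-t_0|\le\lambda^{-n}$ we have $v=w$ and $\psi\ge\lambda x_1-C\lambda^{1/2}$. Therefore
\[
\lambda^n\int_{|t-t_0|\le\lambda^{-n}}\int_{x_1}^{x_1+1}w^2\,dx\,dt\le C\lambda^{3n}e^{-2\lambda(x_1-x_0)+C\lambda^{1/2}} .
\]
Letting $\lambda\to\infty$ and using continuity in $t$, we get $w(t_0)=0$ on $[x_1,x_1+1]$. As $x_1$ is arbitrary, $w(t_0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
Fix $t_*\in(\tau_0,T-\tau_1)$, and choose $\e,\delta>0$ so small that
\[
(1-\e)\,c_0\,\frac{t_*-\delta}{\tau_0}>c_0+C_n\delta,\qquad(1-\e)\,\frac{T-t_*}{\tau_1}>1 .
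\]
For $\sigma>0$ define
\[
\zeta_\sigma=t_*+\sigma e^{-in\theta},\qquad c^\sigma(t)=N_\nu(\zeta_\sigma-t)-\e\sigma\sin n\theta,\qquad b_\sigma(t)=\ac(c^\sigma(t)).
\]
By Lemma \ref{weights}, $b_\sigma(t)y^\gamma$ is pseudoconvex. By Lemma \ref{lemN}, $c^\sigma(t)\ge(1-\e)N_\nu(\zeta_\sigma-t)$. Using also \eqref{window} with $\xi=e^{i\theta}$ and $\xi=e^{i(\theta+\pi/n)}$, we get
\begin{equation}\label{csig}
c^\sigma(t)\ge(1-\e)\max\Bigl\{\sigma\sin n\theta,\ c_0\,\frac{t_*-t}{\tau_0},\ c_1\,\frac{t-t_*}{\tau_1}\Bigr\}.
\end{equation}
Hence $b_\sigma<\ac(c_0+C_n\delta)$ on $[0,\delta]$ and $b_\sigma(T)<a_1$, for every $\sigma$.

Let $v=\eta(t)w$, where $\eta$ is smooth, $\eta(0)=0$ and $\eta=1$ on $[\delta,T]$. Then $L_Fv=\eta'w$. By Lemma \ref{kato} and \eqref{dec}, the hypothesis of Lemma \ref{improve} on $L_Fv$ and $v(T)$ holds for each $b_\sigma$. Consider
\[
\Sigma=\{\sigma>0:\ v\in\cD(b_\sigma)\}.
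\]
By \eqref{csig}, $b_\sigma\to0$ uniformly as $\sigma\to\infty$, so $\Sigma\ne\emptyset$ by Lemma \ref{kato}. The map $\sigma\mapsto b_\sigma\in C([0,T])$ is continuous. Thus, if $\sigma>0$ lies in the closure of $\Sigma$, then $v\in\cD(b_\sigma-\e')$ for all $\e'>0$, and Lemma \ref{improve} shows that $\sigma$ is an interior point of $\Sigma$. Consequently $\Sigma=(0,\infty)$.

For $t\ge t_*$ we have $v=w$, and $\zeta_\sigma-t=\rho e^{-i\beta}$ with $n\theta-2\nu\pi\le\beta<\pi$. So \eqref{N} gives
\[
c^\sigma(t)\le C(t-t_*+\sigma),\qquad t\ge t_*,
\]
with $C$ depending only on $n$ and $\theta$. Now let $t_0\in(\tau_0,T-\tau_1)$ and $a>0$ be given. Taking $t_*<t_0$ close to $t_0$ and $\sigma$ small, we get $b_\sigma\ge a$ near $t_0$. Hence $e^{ax_+^\gamma}\dx^jw\in L^2(\R\times J)$ for $j<n$ and some neighborhood $J$ of $t_0$. By compactness this holds for every $a$ and every compact interval $J\subset(\tau_0,T-\tau_1)$. Lemma \ref{lower} completes the proof.
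\end{proof}

\section{Proofs of Theorems I, I$'$ and II}\label{smain}

\begin{proof}[Proof of Theorem I]
Lemma \ref{major} and the Sobolev embedding give (H1), and Theorem \ref{persist}(ii) gives (H2). If $\theta$ is a minimizer in the definition of $T_*$, then $\tau_0+\tau_1=T_*<T$. By Theorem \ref{linear}, $w(t_0)=0$ for some $t_0$. By Theorem \ref{persist}(i), $w\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem I\,$'$]
For $P$ as in \eqref{poli}, $F_{n-1}=0$ and $F_j\in\cP_{n-2-j}$ for $j\le n-2$. So (H1) follows from the Sobolev embedding and Lemma \ref{major} with $s=n+1$. It is proved in \cite[Section 2]{I}, under the present assumptions on $u_1$ and $u_2$, that $w(0)\in L^2(e^{\beta x}dx)$, $\beta>0$, implies $\sup_t\|w(t)\|_{L^2(e^{\beta x}dx)}<\infty$. This gives (H2). We apply Theorem \ref{linear} with $\theta$ fixed and $a_0=a_1\to\infty$. Then $\tau_0,\tau_1\to0$, so $w\equiv0$.
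\end{proof}

\begin{proof}[Proof of Theorem II]
By Theorem \ref{persist}(ii) and \eqref{inter},
\begin{equation}\label{wdec}
\sup_{x,t}e^{\lambda x}|\dx^jw(x,t)|<\infty\qquad\text{for all }\lambda\ge0,\quad0\le j\le2k .
\end{equation}

\emph{Step 1: Weyl functions.} The facts in this step are standard (see for instance \cite{LY}), and we recall their proof. Let $\kappa_0=2+\sup|u_1|+\sup|u_2|$ and $\re\kappa\ge\kappa_0$. The map
\[
r\mapsto\int_{-\infty}^xe^{-2\kappa(x-y)}\bigl(u_i(y,t)-r(y)^2\bigr)\,dy
\]
is a contraction of the unit ball of $C_b(\R)$. Adding $\kappa$ to its fixed point, we obtain a function $m_i(x,t,\kappa)$, holomorphic in $\kappa$ and $C^1$ in $t$ with values in $C_b(\R)$, such that
\begin{equation}\label{ric}
\dx m_i+m_i^2=u_i+\kappa^2,\qquad|m_i-\kappa|\le1 .
\end{equation}
By reflection there is another solution $\tilde m_i$ of this equation with $|\tilde m_i+\kappa|\le1$. Put
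\[
A_i=(-1)^k\sum_{j=0}^k(2\kappa)^{2(k-j)}G_j(u_i),\qquad B_i=A_im_i-\tfrac12\dx A_i .
\]
Equation \eqref{kdvH} is equivalent to $\partial_tu_i=-\frac12\dx^3A_i+2(u_i+\kappa^2)\dx A_i+(\dx u_i)A_i$. By \eqref{ric},
\begin{equation}\label{Bx}
\dx B_i=m_i\,\dx A_i+A_i(u_i+\kappa^2-m_i^2)-\tfrac12\dx^2A_i ,
\end{equation}
and one more differentiation gives $(\dx+2m_i)\dx B_i=\partial_tu_i=(\dx+2m_i)\partial_tm_i$. Since $\re m_i\ge1$, the only bounded solution of $(\dx+2m_i)Y=0$ is zero. Hence $\partial_tm_i=\dx B_i$.

\emph{Step 2: a conserved quantity.} Let $d=m_1-m_2$ and
\[
\Phi(x,t)=\int_0^x(m_1+m_2)(y,t)\,dy+\int_0^t(B_1+B_2)(0,s)\,ds .
\]
Then $\dx\Phi=m_1+m_2$ and $\partial_t\Phi=B_1+B_2$. Therefore
\[
\dx(de^\Phi)=we^\Phi,\qquad\partial_t(de^\Phi)=\bigl[\dx B_1-\dx B_2+d(B_1+B_2)\bigr]e^\Phi .
\]
If $A_2$ is replaced by $A_1$ in the bracket, \eqref{Bx} reduces it to $A_1w$. Hence, for fixed $\kappa$, the bracket is bounded by
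\[
C|w|+C\sum_{j\le2}|\dx^j(A_1-A_2)|\le C\sum_{j\le2k}|\dx^jw|.
\]
By \eqref{wdec}, $\partial_t(de^\Phi)\to0$ as $x\to+\infty$, uniformly in $t$. Also $de^\Phi\to0$ as $x\to-\infty$. With $\xi=2i\kappa$, it follows that
\[
I(\xi):=\int_\R w(x,t)\,e^{\Phi(x,t)}\,dx=\lim_{x\to+\infty}de^\Phi
\]
is independent of $t$. It is holomorphic for $\im\xi>2\kappa_0$.

\emph{Step 3: $I\equiv0$.} We have $B_1+B_2=-i\xi^n+O(|\xi|^{n-1})$, and so
\[
\re\Phi\le x\im\xi+2|x|+t\im\xi^n+C|\xi|^{n-1}.
\]
We evaluate $I$ at $t=0$ and at $t=T$. By \eqref{dec}, and \eqref{leg} with $\lambda=\im\xi+3$,
\[
\log|I(\xi)|\le\min\bigl\{c_0(\im\xi)^n,\ c_1(\im\xi)^n+T\im\xi^n\bigr\}+C|\xi|^{n-1}.
\]
Let $\theta$ be a minimizer for $T_0$, and put $h_0=c_0\sin^n\theta$ and $h_1=c_1\sin^n(\theta+\pi/n)-T\sin n\theta$. Then $h_0+h_1<0$, because $T>T_0$. The function
\[
z\mapsto I(3i\kappa_0+e^{i\theta}z^{1/n})\,e^{(h_1-h_0)z/2}
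\]
is holomorphic and of exponential type in the upper half plane, and continuous up to the real axis. On that axis its modulus is at most $\exp(\frac12(h_0+h_1)|z|+o(|z|))$. By Carlson's theorem \cite[\S5.8]{T}, a function of exponential type in a half plane which decays exponentially on the boundary vanishes identically. Thus $I\equiv0$.

\emph{Step 4: $w\equiv0$.} We adapt Bennewitz's proof \cite{Be} of the Borg--Marchenko theorem. Fix $x$ and $t$. Let $\phi_i(y)$ solve $\phi_i''=(u_i+\kappa^2)\phi_i$ with $\phi_i(x)=0$, $\phi_i'(x)=1$. By \eqref{wdec},
\[
M(\kappa)=\int_x^\infty w\,\phi_1\phi_2\,dy
\]
is an even entire function. For $\re\kappa>\kappa_0$,
\[
\phi_i(y)=\frac{\exp\int_x^ym_i-\exp\int_x^y\tilde m_i}{m_i(x)-\tilde m_i(x)},\qquad|m_i(x)-\tilde m_i(x)|\ge2 .
\]
Expanding $\phi_1\phi_2$ produces four integrals. Since $I=0$, the first is
\[
\int_x^\infty w(y)\,e^{\Phi(y)-\Phi(x)}dy=-d(x),
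\]
and $|d|\le2$. The other three are bounded by $\int_x^\infty|w|e^{2(y-x)}dy$. So $M$ is bounded for $|\re\kappa|>\kappa_0$.

For $|\re\kappa|\le\kappa_0$, $|\kappa|\ge1$ and $y\ge x$, the Volterra equation for $\phi_i$ gives
\[
\kappa\,\phi_i(y)=\sinh\kappa(y-x)+O(|\kappa|^{-1}e^{C(y-x)}).
\]
Hence $M=O(|\kappa|^{-2})$ in this strip, and $M\equiv0$ by Liouville's theorem. Finally, by the Riemann--Lebesgue lemma,
\[
0=\lim_{s\to+\infty}s^2M(is)=\frac12\int_x^\infty w(y,t)\,dy .
\]
As $x$ and $t$ are arbitrary, $w\equiv0$.
\end{proof}

\section{Proof of Theorem III}\label{sopt}

Part (c) follows from Theorem \ref{persist}(ii) and Lemma \ref{kato}, since $c_0$ can be taken arbitrarily small. In parts (a) and (b) we may assume $T=T_\nu$, with $\nu=0$ and $\nu=\lfloor k/2\rfloor$ respectively. Indeed, multiplying $c_0$ and $c_1$ by $T/T_\nu\le1$ only strengthens \eqref{dec}.

\begin{lemma}\label{zeta}
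If $T=T_\nu$, there is $\zeta$ with $\im\zeta<0$, $N_\nu(\zeta)=c_0$ and $N_\nu(\zeta-T)=c_1$.
\end{lemma}

\begin{proof}
Let $\theta_0$ be a minimizer in \eqref{Tnu} and $\theta_1=\theta_0+\pi/n$. Put $\rho_j=c_j\sin^{n-1}\theta_j$ and $\beta_j=(n-1)\theta_j-2\nu\pi$ for $j=0,1$. The function $c_0\sin^n\theta+c_1\sin^n(\theta+\pi/n)-T\sin n\theta$ and its derivative vanish at $\theta_0$. This says that $\rho_0e^{i\theta_0}+\rho_1e^{i\theta_1}=Te^{in\theta_0}$, or equivalently
\[
\rho_0e^{-i\beta_0}-T=\rho_1e^{-i\beta_1}.
\]
In particular $\rho_0\sin\beta_0=\rho_1\sin\beta_1$. Since $-\pi<\beta_0<\pi$ and $0<\beta_1<\beta_0+\pi$, this forces $\beta_0,\beta_1\in(0,\pi)$. By \eqref{N}, $\zeta=\rho_0e^{-i\beta_0}$ has the required properties.
\end{proof}

\begin{proof}[Proof of \textup{(b)}]
Let $\zeta$ be as in Lemma \ref{zeta}. For $\lambda>0$ let $\Gamma_\lambda$ be the oriented boundary of $\{2\nu\pi<n\arg\xi<2(\nu+1)\pi,\ \im\xi>\lambda\}$, and define
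\[
W(x,t)=\int_{\Gamma_\lambda}\xi^{-n}\,e^{ix\xi-i(\zeta-t)\xi^n}\,d\xi .
\]
In the two asymptotic directions of $\Gamma_\lambda$ we have $\xi^n>0$, so the integrand decays faster than any exponential. Thus $W$ is smooth and independent of $\lambda$, and $LW=0$. Taking $\lambda=1$, we see that all derivatives of $W$ are $O(e^{-x})$ for $x\ge0$. By \eqref{window},
\[
|W(x,t)|\le C\lambda^{1-n}\exp\bigl(-\lambda x+N_\nu(\zeta-t)\lambda^n\bigr),\qquad x\ge0.
\]
With $\lambda^{n-1}=x/(nN_\nu(\zeta-t))$ this gives
\begin{equation}\label{Wdec}
|W(x,0)|\le Cx^{-1}e^{-a_0x^\gamma},\qquad|W(x,T)|\le Cx^{-1}e^{-a_1x^\gamma},\qquad x\ge1 .
\end{equation}

At $x=0$ the substitution $z=\xi^n$ turns $W$ into Hankel's loop integral for $\Gamma(\frac1n-1)$. Hence $W(0,t)=C_*\,(i(\zeta-t))^{1-1/n}$ with a constant $C_*\ne0$. Since $\re(i(\zeta-t))>0$, the real solution $U=\re(W/C_*)$ is positive on $[-\delta,0]\times[0,T]$ for some $\delta>0$. Let $\chi$ be smooth and nondecreasing from $0$ to $1$, with $\chi'$ supported in $(-\delta,0)$, and put
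\[
u=\chi(x)\,U+(1-\chi(x))\,e^{x+(-1)^kt}.
\]
Then $u\in C([0,T];H^s)$ for all $s$, $u>0$ for $x\le0$, and $Lu$ is supported in $-\delta<x<0$. So $Lu=Vu$, where $V=Lu/u$ for $x<0$ and $V=0$ for $x\ge0$. This $V$ is smooth with compact support, and $u$ satisfies \eqref{dec} by \eqref{Wdec}.
\end{proof}

\begin{proof}[Proof of \textup{(a)}]
We use the inverse scattering transform in the following classical form; see \cite{DT,M} for the inverse problem and \cite{AKNS} for the time evolution. Let $f$ be a Schwartz function with $f(-\xi)=\overline{f(\xi)}$ and $\sup|f|<1$, and put
\[
\Omega(x,t)=\frac1{2\pi}\int_\R f(\xi)\,e^{ix\xi+it\xi^n}d\xi .
\]
Then the Marchenko equation
\begin{equation}\label{mar}
B(x,y,t)+\Omega(x+y,t)+\int_0^\infty\Omega(x+y+y',t)\,B(x,y',t)\,dy'=0,\qquad y\ge0,
\end{equation}
is uniquely solvable, and $u(x,t)=-\dx B(x,0,t)$ is a real solution of \eqref{kdvH}, continuous in $t$ with values in the Schwartz class. The operator $-\dx^2+u(t)$ has no bound states, and its right reflection coefficient at momentum $\xi/2$ is $f(\xi)e^{it\xi^n}$. In particular $u\not\equiv0$ if $f\not\equiv0$.

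Let $\zeta$ be given by Lemma \ref{zeta} with $\nu=0$, and let $\alpha=|\im\zeta|$. Put $g(\xi)=\xi K_{1/n}(\alpha\xi^n)$ for $\xi>0$, where $K_{1/n}$ is the modified Bessel function. Recall from \cite{W} that $K_{1/n}$ is a real multiple of $I_{-1/n}-I_{1/n}$, that the functions $z^{\mp1/n}I_{\pm1/n}(z)$ are even, entire and $O(e^{|\re z|})$, and that $|K_{1/n}(z)|\le Ce^{-\re z}$ for $|\arg z|\le\pi/2$, $|z|\ge1$. Hence $g$ extends to an even entire function, real on $\R$, and
\[
|g(\xi)|\le C(1+|\xi|)^2e^{\alpha|\re\xi^n|}\quad(\xi\in\mathbb C),\qquad|g(\xi)|\le C(1+|\xi|)^2e^{-\alpha\re\xi^n}\quad\bigl(|\arg\xi|\le\tfrac{3\pi}{2n}\bigr).
\]
For $\frac\pi{2n}\le|\arg\xi|\le\frac{3\pi}{2n}$ the second bound coincides with the first. For small $\e>0$ the function
\[
f(\xi)=\e\,(1-i\xi)^{-n-3}\,e^{-i(\re\zeta)\xi^n}g(\xi)
\]
satisfies the hypotheses above. We claim that
\begin{equation}\label{fb}
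|f(\xi)e^{it\xi^n}|\le C(1+|\xi|)^{-n-1}\exp\bigl(N_0(\zeta-t)(\im\xi)^n\bigr),\qquad\im\xi\ge0 .
\end{equation}
Both sides are invariant under $\xi\mapsto-\bar\xi$, so let $0\le\arg\xi\le\pi/2$. If $\arg\xi\le3\pi/(2n)$, the bounds for $g$ give \eqref{fb} with the exponent $\im((\zeta-t)\xi^n)$. Otherwise they give it with the larger of $\im((\zeta-t)\xi^n)$ and $\im((\zeta-t)(-\bar\xi)^n)$. In both cases the points involved have argument in $[0,\pi-\pi/n]$, which is the union of the ranges in \eqref{window}. Since $N_\nu\le N_0$ for all $\nu$, the claim follows.

Moving the contour in the definition of $\Omega$ to $\im\xi=\lambda$, we get from \eqref{fb}
\[
|\Omega|+|\dx\Omega|\le C\lambda^{1-n}\exp\bigl(-\lambda x+N_0(\zeta-t)\lambda^n\bigr).
\]
So $\Omega$ and $\dx\Omega$ satisfy \eqref{Wdec}. For large $x$ the integral operator in \eqref{mar} has norm at most $1/2$ on $L^\infty(0,\infty)$. Then \eqref{mar} and its $x$-derivative give
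\[
|u(x,t)|\le C\sup_{y\ge x}\bigl(|\Omega(y,t)|+|\dx\Omega(y,t)|\bigr).
\]
Thus $u$ satisfies \eqref{Wdec}, and hence \eqref{dec}.
\end{proof}

\begin{remark}\label{const}\rm
We verify two statements made in the introduction. Let $\zeta$ be given by Lemma \ref{zeta} for $T=T_0$, let $\nu\ge1$, and let $\theta$ be a minimizer for $T_\nu$. By \eqref{window} at $\xi=e^{i\theta}$ and $\xi=e^{i(\theta+\pi/n)}$, and because $N_\nu<N_0$,
\[
T_0\sin n\theta\le N_\nu(\zeta)\sin^n\theta+N_\nu(\zeta-T_0)\sin^n(\theta+\pi/n)<T_\nu\sin n\theta .
\]
So $T_0<T_*$ for $n\ge5$.

For $n=3$ and $a_0=a_1=a$ we have $c_0=c_1=4/(27a^2)$. With $\phi=\theta+\pi/6$, the quotient in \eqref{Tnu} equals $\frac{3\sqrt3}4\,c_0/(2\sin2\phi-\cot\phi)$. Its minimum is attained at $\sin^2\phi=(1+\sqrt3)/4$. This gives $T_0=(9a^2)^{-1}(2\sqrt3-3)^{-1/2}$, and \eqref{kdvconst} follows.
\end{remark}

\end{document}
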